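\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}

\newcommand{\tref}[1]{Theorem~\textup{\ref{#1}}}
\newcommand{\pref}[1]{Proposition~\textup{\ref{#1}}}
\newcommand{\cref}[1]{Corollary~\textup{\ref{#1}}}
\newcommand{\s}{\sigma}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title{Flatness and small permutation representations of braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The braid group $B_n$ permutes the $k$-element sets of strands. We obtain finer actions by recording how the chosen strands braid, how they wind around the remaining strands, and the exponent sum of the remaining strands. We prove that, apart from one explicit family for even $n$, every transitive action of $B_n$ or of its commutator subgroup on fewer than $2^{n-6}$ points arises in this way. The theorems of Artin and Lin cover actions on at most $2n$ points. Our bound is best possible up to a factor of $32$.
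\end{abstract}

\section{Introduction}

The braid group $B_n$ is the fundamental group of the space of monic complex polynomials of degree $n$ with distinct roots. Its transitive actions on $d$ points correspond to the connected $d$-sheeted covers of that space, and to the conjugacy classes of subgroups of index $d$. It is an old problem to classify these actions.

Artin \cite{artin} solved the problem for $d=n$ in 1947. Lin \cite{lin} solved it for $d\leq 2n$, provided that $n\geq 9$. He found that the only non-cyclic transitive actions in this range are the action on the strands and three actions on $2n$ points. Matei and Suciu \cite{matei-suciu} then made a conjecture on the number of subgroups of each index. Ferman, Nowik, Schwartz and Teicher \cite{fnst} refuted it and proposed a revised version. They also constructed actions whose degree is any multiple of $n$, and characterized these under extra hypotheses. To our knowledge, the classification for general $n$ has remained open beyond $d=2n$.

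In \tref{main}, we will solve the problem for all $d<2^{n-6}$. The braids that preserve a set of $k$ strands form a subgroup that maps onto $\Z\times(\Z^k\rtimes B_k)$. We show that every subgroup of index less than $2^{n-6}$ is the preimage of a subgroup under such a map, except for one family of subgroups that interchange two halves of the strands. The same holds for subgroups of the commutator subgroup $B_n'$. This is the analogue for braid groups of the classical description of the subgroups of small index in $S_n$ (see \cite[Sec.~5.2]{dixon-mortimer}). The description fails for a subgroup of index $2^{n-1}$, so the bound has the right order of magnitude; we do not determine the best constant. In \cref{count}, we deduce a formula for the number of subgroups of each small index.

Our method comes from Cunningham's work on abstract polytopes \cite{cunningham}. Like $B_n$, the group of a regular polytope has a string of generators in which non-neighbors commute. Cunningham bounds the size of a chiral polytope by combining two facts about a degeneracy called flatness. First, a regular polytope of rank $r$ that is not flat has at least $r+1$ facets, so that counting rank by rank gives a factorial lower bound. Second, flatness tends to force extra symmetry. We follow the same plan, with a notion of flatness adapted to braids. In Section~\ref{non-flat}, a count of facets shows that a small action must be flat on at least half of the strands. In Section~\ref{restrictions}, we show that this much flatness forces symmetry. No theorem about polytopes is needed.

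We also borrow the commutator argument from Bochert's theorem on primitive groups \cite{bochert}. An inductive count in a similar spirit was used by Kolay \cite{kolay} to find the smallest non-cyclic quotient of $B_n$. That result concerns the order of a quotient, whereas ours concerns the number of points on which it acts.

\section{Background}

\subsection{Braid groups}

The group $B_n$ has generators $\s_1,\ldots,\s_{n-1}$, with defining relations $\s_i\s_{i+1}\s_i=\s_{i+1}\s_i\s_{i+1}$ and $\s_i\s_j=\s_j\s_i$ for $|i-j|\geq 2$. The \emph{exponent sum} is the homomorphism to $\Z$ that sends each $\s_i$ to $1$. Its kernel is $B_n'$, which is perfect for $n\geq 5$ \cite{gorin-lin}. We write $[i,j]$ for $\{i,i+1,\ldots,j\}$. Every braid induces a permutation of $[1,n]$. A conjugate of $\s_1$ is a \emph{half twist}, and the two numbers that it interchanges are its \emph{ends}.

For $i<j$, let
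\[ e_{ij}=(\s_i\cdots\s_{j-2})\,\s_{j-1}\,(\s_i\cdots\s_{j-2})^{-1}
=(\s_{i+1}\cdots\s_{j-1})^{-1}\,\s_i\,(\s_{i+1}\cdots\s_{j-1}). \]
This is a half twist with ends $i$ and $j$, and $e_{i,i+1}=\s_i$. Up to mirror image, these are the band generators of Birman, Ko and Lee \cite{bkl}. Their squares generate the pure braid group, and they satisfy
\begin{align}
e_{ij}e_{jl}&=e_{jl}e_{il}=e_{il}e_{ij} && \textrm{for $i<j<l$}, \label{eq:triangle}\\
e_{ij}e_{pq}&=e_{pq}e_{ij} && \textrm{for $i<j<p<q$ and for $i<p<q<j$}. \label{eq:commute}
\end{align}
We will also use the standard identity
\begin{equation}
\label{eq:shift}
\s_{p+1}(\s_i\cdots\s_j)=(\s_i\cdots\s_j)\s_p \quad \textrm{for $i\leq p<j$}.
\end{equation}

For $S\subseteq[1,n]$, let $B_S$ be the group generated by the $e_{ij}$ with $i,j\in S$. Suppose that $p\in S$ and $p+1\in[1,n]\setminus S$, and let $T$ be obtained from $S$ by replacing $p$ with $p+1$. Then $g\mapsto\s_p^{-1}g\s_p$ sends each generator $e_{ij}$ of $B_S$ to the corresponding generator of $B_T$. We say that $\s_p^{-1}$ \emph{slides} $S$ to $T$, and that $\s_p$ slides $T$ to $S$. A product of such steps will slide $S$ to any other set of the same size. In particular, $B_S\cong B_{|S|}$, and $B_S'$ consists of the elements of $B_S$ of exponent sum zero.

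\subsection{Mixed braid groups}

Write $n=m+k$, with $m\geq 3$ and $k\geq 0$. The \emph{mixed braid group} $M_k$ consists of the braids whose permutation preserves $[1,m]$. It has index $\binom nk$. Let $N_k$ be the normal closure of $B_{[1,m]}'$ in $M_k$, and let
\[ G_k=\Z\times(\Z^k\rtimes B_k), \]
where $B_k$ acts by permuting coordinates. Thus $G_0=\Z$ and $G_1=\Z^2$.

There is a homomorphism $\theta:M_k\to G_k$ that records three things: the exponent sum of the braid formed by the first $m$ strands; for each of the last $k$ strands, half of its signed number of crossings with the first $m$ strands; and the braid formed by the last $k$ strands.

\begin{proposition}
\label{mixed}
Let $n=m+k$ with $m\geq 3$.
\begin{enumerate}
\item If $k\geq 1$, then $M_k$ is generated by $\s_m^2$ and the $\s_i$ with $i\neq m$.
\item The half twists with both ends in $[1,m]$ all have the same image in $M_k/N_k$, and this image is central.
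\item The map $\theta$ induces an isomorphism $M_k/N_k\cong G_k$.
\end{enumerate}
\end{proposition}

\begin{proof}
The case $k=0$ is clear, so let $k\geq 1$. The elements in (a) generate a group that induces $S_m\times S_k$ and contains every $e_{ij}^2$, which proves (a).

The element $\s_1$ commutes with all of these generators except $\s_2$, and $\s_1\s_2^{-1}\in N_k$. So $\s_1$ is central modulo $N_k$. The centralizer of $\s_1$ induces every permutation that preserves $\{1,2\}$. Therefore a half twist with ends in $[1,m]$ can be written as $g\s_1g^{-1}$ with $g\in M_k$, and (b) follows.

For (c), let $t_i=e_{m,m+i}^2$ and $s_i=\s_{m+i}$. If $i<j$, then \eqref{eq:commute} shows that $t_i$ commutes with $e_{m-1,m+j}^2=\s_{m-1}t_j\s_{m-1}^{-1}$. By (b), the elements $t_1,\ldots,t_k$ commute modulo $N_k$. Furthermore,
\[ s_it_{i+1}s_i^{-1}=t_i, \qquad s_it_is_i^{-1}=t_i^{-1}t_{i+1}t_i, \]
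and $s_i$ commutes with the other $t_j$. So there is a homomorphism $G_k\to M_k/N_k$ that sends the standard generators to $\s_1$, the $t_i$ and the $s_i$. It is surjective by (a). Since $\theta$ kills $N_k$ and sends these elements back to the standard generators, it is also injective.
\end{proof}

\subsection{Graded sets and flatness}

In order to treat $B_n$ and $B_n'$ together, we will work with the following actions. For $n\geq 2$, a \emph{graded $B_n$-set} is a set of left cosets $X=B_n/H$, where $H$ is a subgroup of finite index in $B_n'$. The \emph{level} of $gH$ is the exponent sum of $g$. Every level has $[B_n':H]$ points, and we call this number the \emph{width} $d(X)$. If $I$ is an interval with $|I|\geq 2$, then each orbit $B_Ix$ is a graded $B_{|I|}$-set, after shifting the levels.

We say that a triple $i<j<l$ is \emph{flat at $x\in X$} if
\[ e_{ij}^{-1}x=e_{il}^{-1}x. \]
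A set $S\subseteq[1,n]$ is flat at $x$ if all of its triples are. Let $m(X)$ be the largest size of a set that is flat at some point of $X$, so that $2\leq m(X)\leq n$. If $d(X)=1$, then every set is flat. Finally, let
\[ K(x)=\{1\}\cup\{l\geq 2 \mid e_{1l}^{-1}x=\s_1^{-1}x\}. \]

\begin{proposition}
\label{flatness}
Let $X$ be a graded $B_n$-set, and let $x\in X$.
\begin{enumerate}
\item If $g$ slides $S$ to $T$, then $S$ is flat at $x$ if and only if $T$ is flat at $gx$.
\item The set $K(x)$ is flat at $x$, and it contains every set $S\supseteq\{1,2\}$ that is flat at $x$. In particular, if such a set $S$ has size $m(X)$, then $K(x)=S$.
\item Let $p\geq 3$. Then $K(x)$ and $K(\s_p^{-1}x)$ agree outside $\{p,p+1\}$. Furthermore, $p\in K(x)$ if and only if $p+1\in K(\s_p^{-1}x)$.
\item If $n\geq 4$, then there are at most $d(X)$ different sets $K(y)\cap[1,n-2]$ with $y\in X$.
\end{enumerate}
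\end{proposition}

\begin{proof}
A triple $i<j<l$ is flat at $x$ exactly when $e_{ij}e_{il}^{-1}$ fixes $x$, and this gives (a). By \eqref{eq:triangle}, we have $e_{ij}e_{il}^{-1}=e_{il}^{-1}e_{jl}$. So the triple is flat if and only if $e_{il}x=e_{jl}x$. The triples of $K(x)$ that contain $1$ are flat by definition. If $1<i<j<l$ all lie in $K(x)$, it follows that $e_{il}x=e_{1l}x=e_{jl}x$. Thus $K(x)$ is flat, and the rest of (b) is immediate.

If $p\geq 3$ and $l\notin\{1,p,p+1\}$, then $\s_p$ commutes with $\s_1$ and $e_{1l}$. Together with (a), this proves (c). By (c), applying a power of $\s_{n-1}$ to $y$ does not change $K(y)\cap[1,n-2]$. Since we can move $y$ to level zero in this way, (d) follows.
\end{proof}

\section{Non-flat actions}
\label{non-flat}

Think of an orbit of $B_{[1,j]}$ as a polytope of rank $j-1$, whose facets are the orbits of $B_{[1,j-1]}$ inside it. Our first result corresponds to the count of facets in \cite[Cor.~4.2]{cunningham}.

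\begin{proposition}
\label{facets}
Let $x$ be a point of a graded $B_n$-set, let $3\leq j\leq n$, and let $L=B_{[1,j-1]}$. If $\s_{j-1}Lx$ is disjoint from $Lx$, then $d(B_{[1,j]}x)\geq j\cdot d(Lx)$.
\end{proposition}

\begin{proof}
Let $u_i=\s_i\cdots\s_{j-1}$ for $1\leq i\leq j$, where $u_j=1$. If $i<l$, then \eqref{eq:shift} gives
\[ u_l^{-1}u_i=u_i(\s_{l-1}\cdots\s_{j-2})^{-1}\in L\s_{j-1}L. \]
So the $j$ sets $u_iLx$ are pairwise disjoint. Each of them lies in $B_{[1,j]}x$ and has $d(Lx)$ points in every level.
\end{proof}

By counting from both ends of the string, we find that an action with no flat triples has factorial size.

\begin{theorem}
\label{factorial}
If $n\geq 4$ and $X$ is a graded $B_n$-set with $m(X)=2$, then
\[ d(X)\geq \tfrac12\sqrt{\lfloor n/2\rfloor!\,\lceil n/2\rceil!}\;\geq 2^{n-5}. \]
\end{theorem}

\begin{proof}
Fix $x\in X$. Given $j$ with $3\leq j\leq n-2$, let $a=\s_{j-1}$, $b=\s_j$, $L=B_{[1,j-1]}$ and $R=B_{[j+1,n]}$. Then $L$ commutes with $b$ and with $R$, and $R$ commutes with $a$.

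Suppose that $aLx$ meets $Lx$ and that $bRx$ meets $Rx$. Choose $\lambda\in L$ and $\rho\in R$ with $a\lambda x\in Lx$ and $b\rho x\in Rx$, and let $y=\lambda\rho x$. Then $ay=\beta y$ and $by=\gamma y$ for some $\beta\in L$ and $\gamma\in R$. Hence
\[ aby=\gamma\beta y=\beta\gamma y=bay. \]
So $y$ is fixed by $a^{-1}b^{-1}ab=ba^{-1}$. Then $ay$ is fixed by $a(ab^{-1})a^{-1}=e_{j-1,j}\,e_{j-1,j+1}^{-1}$. This means that $\{j-1,j,j+1\}$ is flat at $ay$, contrary to $m(X)=2$.

Thus, for each such $j$, we can apply either \pref{facets} or its image under the automorphism $\s_i\mapsto\s_{n-i}$. We get at least one of
\[ d(B_{[1,j]}x)\geq j\cdot d(B_{[1,j-1]}x), \qquad d(B_{[j,n]}x)\geq (n+1-j)\cdot d(B_{[j+1,n]}x). \]
Along each of these two chains of orbits, the widths are non-decreasing and end with $d(X)$. Therefore
\[ d(X)^2\geq\prod_{j=3}^{n-2}\min(j,n+1-j)=\tfrac14\lfloor n/2\rfloor!\,\lceil n/2\rceil!. \]
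At most two of the $n-4$ factors are equal to $3$ and the others are at least $4$, so the product is at least $4^{n-5}$.
\end{proof}

Next, we show that a largest flat set contributes a binomial coefficient to the width.

\begin{proposition}
\label{binomial}
Let $X$ be a graded $B_n$-set with $m=m(X)\leq n-2$. Then there is a graded $B_{n-m}$-set $Y$ with $m(Y)\leq m$ and
\[ d(X)\geq\binom{n-2}{m-2}d(Y). \]
\end{proposition}

\begin{proof}
By \pref{flatness}(a), the set $[1,m]$ is flat at some point $x$. Let $Y=B_{[m+1,n]}x$. Then $m(Y)\leq m$, and $[1,m]$ is flat at every point of $Y$. For each set $S\supseteq\{1,2\}$ of size $m$, choose $g_S$ that slides $[1,m]$ to $S$. By \pref{flatness}(b), we have $K(y)=S$ for all $y\in g_SY$. So the sets $g_SY$ are pairwise disjoint, and each has $d(Y)$ points in every level.
\end{proof}

\begin{proposition}
\label{weak-bound}
If $X$ is a graded $B_n$-set with $m=m(X)<n$, then $d(X)\geq(m-1)2^{n-m-3}$. If furthermore $2m<n$, then
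\begin{equation}
\label{eq:recursion}
d(X)\geq\binom{n-2}{m-2}(m-1)2^{n-2m-3}.
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $n$, and write $r=n-m$. If $r>m$, then the inductive hypothesis applies to the set $Y$ in \pref{binomial}. Since $m(Y)\leq m$ and the sequence $(i-1)2^{-i}$ is non-increasing for $i\geq 2$, we get \eqref{eq:recursion}.

It remains to prove the first claim. For $m=2$, it follows from \tref{factorial} (and is trivial when $n=3$). So let $m\geq 3$.

Suppose that $r=1$. By sliding, every set $[1,n]\setminus\{p\}$ with $3\leq p\leq n$ has the form $K(y)$. Then \pref{flatness}(d) gives $d(X)\geq m-2\geq(m-1)/4$.

Suppose that $2\leq r\leq m$. Then
\[ d(X)\geq\binom{m-2+r}{r}=(m-1)\prod_{i=2}^{r}\frac{m-2+i}{i}\geq(m-1)2^{r-3}, \]
since every factor is at least $1$, and those with $i\leq m-2$ are at least $2$.

Finally, suppose that $r>m$. The claim follows from \eqref{eq:recursion} whenever $\binom{n-2}{m-2}\geq 2^m$. This holds for $m\geq 4$, because $\binom{2m-1}{m-2}$ is $21$ when $m=4$ and at least doubles when $m$ increases by one. It also holds for $m=3$ and $n\geq 10$. If $m=3$ and $n=7$, then \pref{binomial} gives $d(X)\geq 5$, which is enough. If $m=3$ and $n$ is $8$ or $9$, then $d(Y)>1$ because $m(Y)<r$. Since $B_r'$ is perfect, $d(Y)\geq 5$, and so $d(X)\geq 30$, which is again enough.
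\end{proof}

\begin{theorem}
\label{half}
If $X$ is a graded $B_n$-set with $d(X)<2^{n-6}$, then $m(X)\geq n/2$.
\end{theorem}

\begin{proof}
Suppose that $m=m(X)<n/2$. If $m=2$, then $d(X)\geq 2^{n-5}$ by \pref{weak-bound}. If $m\geq 3$, then \eqref{eq:recursion} gives $d(X)\geq f(m)2^{n-3}$, where
\[ f(m)=\frac{m-1}{4^m}\binom{2m-1}{m-2}. \]
Now $f(3)=10/64>1/8$, and $f(m+1)/f(m)=(2m^3+m^2)/(2m^3-6m+4)>1$. So $d(X)>2^{n-6}$ in every case, a contradiction.
\end{proof}

\section{Restrictions on flat sets}
\label{restrictions}

Let us say that $S$ is \emph{symmetric at $x$} if $B_S'$ fixes $x$. In that case $S$ is flat at $x$, and it is symmetric at every point of $B_Sx$. Our goal is to show that in a small action, the largest flat sets are symmetric, and that they stay symmetric when other strands wind around them. We start with two ways to recognize a symmetric set.

\begin{proposition}
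\label{commuting}
Let $E$ be a set of half twists such that the point $e^{-1}x$ is the same for all $e\in E$. Suppose that the graph on $E$ that joins commuting elements is connected. Then every element of $\langle E\rangle$ of exponent sum zero fixes $x$.
\end{proposition}

\begin{proof}
Let $U$ be generated by the elements $ef^{-1}=f^{-1}e$, where $e,f\in E$ commute. Then $U$ fixes $x$. By connectivity, $ge^{-1}$ and $g^{-1}e$ lie in $U$ for all $e,g\in E$, and so $g^{\pm1}\in Ue^{\pm1}$. Since the generator $ef^{-1}$ commutes with $e$, its conjugates by $g^{\pm1}$ lie in $U$. Thus $U$ is normal in $\langle E\rangle$. The elements of $E$ all have the same image in the quotient, so $U$ contains every element of exponent sum zero.
\end{proof}

\begin{proposition}
\label{criterion}
Suppose that $3\in K(x)$, and that $p<q$ are consecutive elements of $K(x)$ with $p\geq 4$. If $e^{-1}x=\s_1^{-1}x$ for at least one $e\in\{e_{23},e_{pq}\}$, then $K(x)$ is symmetric at $x$. In particular, if $[1,3]$ is symmetric at $x$ and $|K(x)|\geq 5$, then $K(x)$ is symmetric at $x$.
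\end{proposition}

\begin{proof}
Let $e_{ij}$ be the other element of $\{e_{23},e_{pq}\}$. Then $e$ commutes with $e_{1i}$ and $e_{1j}$, and $e_{ij}\in\langle e_{1i},e_{1j}\rangle$. Applying \pref{commuting} to $\{e,e_{1i},e_{1j}\}$ shows that $e_{ij}^{-1}x=\s_1^{-1}x$ as well.

Now let $E$ consist of $e_{23}$, $e_{pq}$, and the $e_{1l}$ with $l\in K(x)\setminus\{1\}$. This set generates $B_{K(x)}$. The elements $e_{23}$ and $e_{pq}$ commute, and each $e_{1l}\in E$ commutes with one of them. So \pref{commuting} applies to $E$.
\end{proof}

For the rest of this section, we assume that
\[ n\geq 9, \qquad d(X)<2^{n-6}, \qquad m=m(X). \]
By \tref{half}, we have $m\geq n/2$, and so $m\geq 5$. A \emph{pattern} is a subset $P$ of $[4,n-2]$ with at most $m-3$ elements, and it \emph{occurs} if $P=K(y)\cap[4,n-2]$ for some $y\in X$. Since $m-3\geq\lfloor(n-5)/2\rfloor$, every subset of $[4,n-2]$ is a pattern or the complement of one. So there are at least $2^{n-6}$ patterns. By \pref{flatness}(d), \emph{some pattern does not occur}. Both of the following theorems are consequences of this fact.

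\begin{theorem}
\label{flat-symmetric}
If $[1,m]$ is flat at $x$, then it is symmetric at $x$.
\end{theorem}

\begin{proof}
Suppose not. Since $K(x)=[1,m]$, \pref{criterion} implies that $\s_2^{-1}x\neq\s_1^{-1}x$. Let $Y=B_{[4,n]}x$. The group $B_{[4,n]}$ commutes with $B_{[1,3]}$, so every $y\in Y$ satisfies $3\in K(y)$ and $\s_2^{-1}y\neq\s_1^{-1}y$. In particular, $K(y)$ is not symmetric at $y$.

We claim that if $y\in Y$, $l\geq 4$, and $l,l+1\in K(y)$, then
\begin{equation}
\label{eq:remove}
K(\s_l^{-1}y)=K(y)\setminus\{l\}.
\end{equation}
By \pref{flatness}(c), we only need to show that $l\notin K(\s_l^{-1}y)$. Let $a=e_{1l}$ and $b=\s_l$, so that $aba=bab$ and $e_{1,l+1}=aba^{-1}$. If $l\in K(b^{-1}y)$, then $\s_1a^{-1}$ fixes $b^{-1}y$, and so $\s_1(bab^{-1})^{-1}$ fixes $y$. Then $e^{-1}y=\s_1^{-1}y$ for each $e\in\{a,\,aba^{-1},\,bab^{-1}\}$. It follows that $y$ is fixed by
\[ a(aba^{-1})^{-1}\cdot a(bab^{-1})^{-1}=(a^2b^{-1}a^{-1})(b^{-1}a)=ab^{-1}. \]
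So $\s_l^{-1}y=\s_1^{-1}y$. By \pref{criterion}, $K(y)$ is symmetric at $y$, which is false. This proves \eqref{eq:remove}.

Now let $P$ be any pattern. For $4\leq l\leq n+1$, let
\[ T_l=[1,3]\cup(P\cap[4,l-1])\cup[l,n]. \]
As $l$ increases, $|T_l|$ goes from $n$ to $|P|+3\leq m$ in steps of at most one. So $|T_l|=m$ for some $l$. We can slide $[1,m]$ to this $T_l$ by an element of $B_{[4,n]}$, and so $T_l=K(y)$ for some $y\in Y$. If $l\leq n-2$, then $T_{l+1}$ is either $T_l$ or $T_l\setminus\{l\}$, and by \eqref{eq:remove} it also has the form $K(y)$ with $y\in Y$. Continuing until $l\geq n-1$, we find that $P$ occurs. Thus every pattern occurs, a contradiction.
\end{proof}

\begin{theorem}
\label{invariant}
The set $Z$ of points at which $[1,m]$ is symmetric is invariant under $M_{n-m}$.
\end{theorem}

\begin{proof}
The set $Z$ is invariant under each $\s_i$ with $i\neq m$, so we may assume that $m<n$. Since $Z$ is invariant under $\s_1$, it has the same finite number of points in every level. By \pref{mixed}(a), it therefore suffices to show that $\s_m^2Z\subseteq Z$. Suppose instead that $x\in Z$ and $\s_m^2x\notin Z$.

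Fix $j$ with $4\leq j\leq m$, and let $c=\s_{j+1}\cdots\s_m$ (so $c=1$ if $j=m$). We claim that
\begin{equation}
\label{eq:initial}
K(cx)=[1,j].
\end{equation}
Since $c$ commutes with $B_{[1,j]}$, the set $[1,j]$ is symmetric at $cx$, and so it lies in $K(cx)$. Since $K(x)=[1,m]$, repeated use of \pref{flatness}(c) shows that $K(cx)$ contains neither $j+1$ nor any number greater than $m+1$.

Suppose that $l\in K(cx)$ with $j+2\leq l\leq m+1$. Then $m+1\in K((\s_l\cdots\s_m)^{-1}cx)$. By \eqref{eq:shift} and the fact that $x\in Z$,
\[ (\s_l\cdots\s_m)^{-1}cx=c(\s_{l-1}\cdots\s_{m-1})^{-1}x=cx', \quad \textrm{where } x'=\s_1^{\,l-m-1}x\in Z. \]
Using \pref{flatness}(c) again, we get $m+1\in K(\s_mx')$, and then $m\in K(\s_m^2x')$. Now $[1,m-1]$ is symmetric at $\s_m^2x'$, so \pref{criterion} shows that $\s_m^2x'\in Z$. Since $\s_1$ commutes with $\s_m$ and preserves $Z$, it follows that $\s_m^2x\in Z$, which is false. This proves \eqref{eq:initial}.

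Next, consider any point $y$ such that $[1,3]$ is symmetric at $y$ and $|K(y)|\geq 4$. Suppose that $4\leq p<n$, with $p\in K(y)$ and $p+1\notin K(y)$. Let $y'=\s_p^{-1}y$. Then $[1,3]$ is symmetric at $y'$, and $p+1\in K(y')$. If $p\in K(y')$ as well, then $|K(y')|\geq 5$, and so $K(y')$ is symmetric at $y'$. As $\s_p\in B_{K(y')}$, this set is also symmetric at $y$, contrary to $p+1\notin K(y)$. So $K(y')$ is obtained from $K(y)$ by replacing $p$ with $p+1$.

Starting from \eqref{eq:initial} and repeating this step, we see that every set $S\supseteq[1,3]$ with $4\leq|S|\leq m$ has the form $K(y)$. Taking $S=[1,3]\cup P$ shows that each nonempty pattern $P$ occurs, and taking $S=[1,3]\cup\{n\}$ shows that the empty pattern occurs. This is a contradiction.
\end{proof}

\section{Small permutation representations}

We can now classify the small actions of $B_n$ and $B_n'$ by describing their point stabilizers.

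\begin{theorem}
\label{main}
Let $n\geq 9$, and let $H$ be a subgroup of index less than $2^{n-6}$ in $B_n$ or in $B_n'$. Then, after conjugating $H$ by an element of $B_n$, one of the following holds.
\begin{enumerate}
\item There is a $k\leq n/2$ such that $N_k\leq H\leq M_k$. Equivalently, $H$ is the preimage under $\theta$ of a subgroup of $\Z\times(\Z^k\rtimes B_k)$.
\item We have $n=2k$, and $H$ contains the commutator subgroup of $M_k$. Every element of $H$ preserves or interchanges the sets $[1,k]$ and $[k+1,n]$, and some element interchanges them.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $H_0=H\cap B_n'$ and $X=B_n/H_0$, so that $d(X)<2^{n-6}$. Let $m=m(X)$, $k=n-m$ and $S=[1,m]$. By \tref{half}, we have $k\leq n/2$ and $m\geq 5$. The set $S$ is flat at some point $x$, and after conjugating $H$ we may assume that the stabilizer of $x$ is $H_0$. By Theorems~\ref{flat-symmetric} and~\ref{invariant}, the group $B_S'$ fixes every point of $M_kx$. Thus $N_k\leq H_0$.

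Suppose that the permutation of some $h\in H$ sends $S$ to a set $T\neq S$ that meets $S$. The group $hB_S'h^{-1}$ lies in $H_0$ and induces the alternating group on $T$. So $H_0$ has an element that induces a $3$-cycle and does not preserve $S$. Replacing $h$ by this element, we may assume that $h$ fixes $x$ and that $|S\cap T|\geq 2$.

By \pref{mixed}(b), the point $e^{-1}x$ is the same for all half twists $e$ with ends in $S$. Conjugating by $h$ gives the corresponding statement for $T$, and the two points agree because $|S\cap T|\geq 2$. Choose $i\in S\cap T$ and $l\in T\setminus S$, and let $E=\{\s_1,\ldots,\s_{m-1},e_{il}\}$. This set generates $B_{S\cup\{l\}}$. Since $m\geq 5$ and $e_{il}$ commutes with $\s_1$ or with $\s_{m-1}$, \pref{commuting} applies. So $S\cup\{l\}$ is symmetric at $x$, contrary to the definition of $m$.

Therefore, every element of $H$ sends $S$ to itself or to a disjoint set. If $H$ preserves $S$, then (a) holds, using \pref{mixed}(c). Otherwise $m=k$, every element of $H$ preserves or interchanges the two halves, and some $h\in H$ interchanges them. Then $hN_kh^{-1}$ is a normal subgroup of $M_k$ that lies in $H$, and it contains $B_{[k+1,n]}'$ by \pref{mixed}(b). The quotient of $G_k$ by the normal closure of $B_k'$ is the abelian group $\Z^3$. So $H$ contains the commutator subgroup of $M_k$, and (b) holds.
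\end{proof}

The bound cannot be improved by more than a factor of $32$. The following action comes from the monomial representation of Tong, Yang and Ma \cite{tym}.

\begin{proposition}
\label{sharp}
For $n\geq 9$, the group $B_n$ has a subgroup of index $2^{n-1}$ that does not satisfy the conclusion of \tref{main}.
\end{proposition}

\begin{proof}
Let $\s_i$ act on $(\Z/2\Z)^n$ by replacing the coordinates $(v_i,v_{i+1})$ with $(v_{i+1},v_i+1)$. Both $\s_1\s_2\s_1$ and $\s_2\s_1\s_2$ send $(v_1,v_2,v_3)$ to $(v_3,v_2+1,v_1)$, so this defines an action of $B_n$. It is transitive, because $\s_i^2$ adds $1$ to coordinates $i$ and $i+1$, while $\s_1$ changes the sum of the coordinates. It induces an action on the $2^{n-1}$ pairs $\{v,v+(1,\ldots,1)\}$.

For every $v$, the vectors $\s_1v$ and $\s_3v$ differ in exactly one of the first two coordinates, and they agree in the fifth. So $\s_3^{-1}\s_1$ fixes no pair. This element lies in $N_k$ for every $k\leq n/2$, so no point stabilizer contains such an $N_k$.
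\end{proof}

\begin{problem}
For large $n$, determine whether the conclusion of \tref{main} holds for all subgroups of $B_n$ of index less than $2^{n-1}$.
\end{problem}

Let us record two consequences of the classification.

\begin{corollary}
\label{primitive}
Let $n\geq 9$. A nontrivial primitive action of $B_n$ on fewer than $2^{n-6}$ points is a cyclic action of prime degree, the action on the $k$-element sets of strands for some $k<n/2$, or the action on the partitions of the strands into two halves.
\end{corollary}

\begin{proof}
Apply \tref{main} to a point stabilizer $H$, which is a maximal subgroup. If $k=0$, then $H$ contains $B_n'$. If $0<k<n/2$, then $H=M_k$. If $k=n/2$, then $H$ is the stabilizer of a partition into halves.
\end{proof}

A subgroup with $k=n/2$ in \tref{main} has index at least $\frac12\binom{n}{n/2}$, whether in $B_n$ or in $B_n'$. To exclude this case, let
\[ D_n=\begin{cases}
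2^{n-6}, & \textrm{if $n$ is odd},\\
\min\left(2^{n-6},\ \frac12\binom{n}{n/2}\right), & \textrm{if $n$ is even}.
\end{cases} \]
If we compare $B_n'$ to the rotation subgroup of a Coxeter group, then the next result says that there are no small chiral actions.

\begin{corollary}
\label{extends}
For $n\geq 9$, every action of $B_n'$ on fewer than $D_n$ points extends to an action of $B_n$ on the same set.
\end{corollary}

\begin{proof}
We may assume that the action is transitive, with point stabilizer $H$. By \tref{main}(a) and \pref{mixed}(b), some half twist $e$ normalizes $H$. The group $H\langle e\rangle$ meets $B_n'$ in $H$, and $B_n=B_n'\langle e\rangle$. So the action of $B_n$ on the cosets of $H\langle e\rangle$ extends the given one.
\end{proof}

\subsection{The number of subgroups of each index}

Let $a_d(G)$ be the number of subgroups of index $d$ in $G$, with $a_d(G)=0$ when $d$ is not a positive integer.

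\begin{corollary}
\label{count}
If $n\geq 9$ and $d<D_n$, then
\[ a_d(B_n)=\sum_{0\leq k<n/2}\binom nk\,a_{d/\binom nk}(G_k). \]
In particular, if $n\geq 13$ and $d<\binom n2$, then
\[ a_d(B_n)=\begin{cases}
1+n\sum_{t\mid r}t, & \textrm{if $d=rn$ for an integer $r$},\\
1, & \textrm{if $n$ does not divide $d$}.
\end{cases} \]
\end{corollary}

\begin{proof}
By \tref{main}, a subgroup of index $d$ has an orbit on the strands of some size $n-k>n/2$, and such an orbit is unique. The subgroups for which this orbit is $[1,n-k]$ are exactly those between $N_k$ and $M_k$, and they correspond to the subgroups of index $d/\binom nk$ in $G_k$. There are $\binom nk$ choices for the orbit, which proves the first formula.

If $n\geq 13$, then $\binom n2\leq D_n$. For $d<\binom n2$, only $G_0=\Z$ and $G_1=\Z^2$ contribute, and $a_r(\Z^2)$ is the sum of the divisors of $r$.
\end{proof}

For $d=2n$, the three subgroups of index $2$ in $\Z^2$ give Lin's three actions. Table~\ref{summary} shows how the list continues.

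\begin{table}[h]
\caption{Transitive actions of $B_n$ on $d<\binom n2$ points, for $n\geq 13$}
\label{summary}
\begin{center}
\begin{tabular}{c c c}
\hline
$d$ & non-cyclic actions & subgroups of index $d$ \\ \hline
not a multiple of $n$ & $0$ & $1$ \\
$n$ & $1$ & $n+1$ \\
$2n$ & $3$ & $3n+1$ \\
$3n$ & $4$ & $4n+1$ \\
$4n$ & $7$ & $7n+1$ \\
$rn$ & $\sum_{t\mid r}t$ & $1+n\sum_{t\mid r}t$ \\ \hline
\end{tabular}
\end{center}
\end{table}

Beyond the range of \tref{main}, we meet the action in \pref{sharp} and the Hurwitz actions on $n$-tuples of elements of a finite group. The results of Section~\ref{non-flat} still provide flat sets there, which suggests the following problem.

\begin{problem}
For a fixed $C>2$ and large $n$, classify the transitive actions of $B_n$ on at most $C^n$ points.
\end{problem}

\begin{thebibliography}{99}

\bibitem{artin}
E.~Artin, \emph{Braids and permutations}, Ann. of Math. (2) \textbf{48} (1947), 643--649.

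\bibitem{bkl}
J.~Birman, K.~H. Ko, and S.~J. Lee, \emph{A new approach to the word and conjugacy problems in the braid groups}, Adv. Math. \textbf{139} (1998), 322--353.

\bibitem{bochert}
A.~Bochert, \emph{Ueber die Zahl der verschiedenen Werthe, die eine Function gegebener Buchstaben durch Vertauschung derselben erlangen kann}, Math. Ann. \textbf{33} (1889), 584--590.

\bibitem{cunningham}
G.~Cunningham, \emph{Non-flat regular polytopes and restrictions on chiral polytopes}, arXiv:1706.00940 (2017).

\bibitem{dixon-mortimer}
J.~D. Dixon and B.~Mortimer, \emph{Permutation groups}, Graduate Texts in Mathematics, vol. 163, Springer, 1996.

\bibitem{fnst}
A.~Ferman, T.~Nowik, R.~Schwartz, and M.~Teicher, \emph{New permutation representations of the braid group}, preprint (2009).

\bibitem{gorin-lin}
E.~A. Gorin and V.~Ya. Lin, \emph{Algebraic equations with continuous coefficients and some problems of the algebraic theory of braids}, Math. USSR-Sb. \textbf{7} (1969), 569--596.

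\bibitem{kolay}
S.~Kolay, \emph{Smallest noncyclic quotients of braid and mapping class groups}, Geom. Topol. \textbf{27} (2023), 2479--2496.

\bibitem{lin}
V.~Lin, \emph{Braids and permutations}, arXiv:math/0404528 (2004).

\bibitem{matei-suciu}
D.~Matei and A.~I. Suciu, \emph{Counting homomorphisms onto finite solvable groups}, J. Algebra \textbf{286} (2005), 161--186.

\bibitem{tym}
D.-M. Tong, S.-D. Yang, and Z.-Q. Ma, \emph{A new class of representations of braid groups}, Commun. Theor. Phys. \textbf{26} (1996), 483--486.

\end{thebibliography}

\end{document}
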